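\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,tikz-cd,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\Cone}{Cone}

\title{A Short Proof of Bhat's Surgery Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bhat's exact triangle between the singular instanton homology of a knot and the instanton homology of its $n$- and $(n+2)$-surgeries, over $\Z$ and with local coefficients. We take the map between the surgeries to be $f^+-Tf^-$, where $f^\pm$ are cobordism maps and $T$ is the variable of the local system. With this choice no energy filtration is needed, and the triangle holds in the chain homotopy category without setting $T=1$. All the model moduli spaces are read off from two triangles in the plane.
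\end{abstract}

\maketitle

\section{Introduction}

Floer's exact triangle \cite{flo} compares the instanton homology of three Dehn fillings of a knot complement. The skein triangle of Kronheimer and Mrowka \cite{kmknot} compares the singular instanton homology of three links. Bhat \cite{bhat} found a triangle in which both kinds of group occur. For a framed knot $K$ in a closed, connected, oriented 3-manifold $Y$, it reads as follows.

\begin{theorem}[{Bhat; see Theorem \ref{thm:main}}]\label{thm:intro}
For each $n\in\Z$ there is an exact triangle of abelian groups
\[
\begin{tikzcd}[column sep=small]
I^\#(Y_n(K);\Z)\arrow[rr,"\psi"]&&I^\#(Y_{n+2}(K);\Z)\arrow[dl,"f_1"]\\
&I^\#(Y,K;\Z)\arrow[ul,"f_2"]&
\end{tikzcd}
\]
in which $f_1$ and $f_2$ are cobordism maps and $\psi$ is a difference of two cobordism maps.
\end{theorem}

The full result \cite[Theorem 5.1]{bhat} allows further link components, general bundles, and a local system with a variable $T$ attached to $K$. It gives a triangle in the derived category, and identifies $\psi$ with a combination of cobordism maps when $T=1$. We prove that result in a slightly stronger form: $\psi$ is explicit, and the triangle is exact in the chain homotopy category, with $T$ left as a variable.

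Bhat's is the only earlier proof that we know. Bhat, Li and Ye \cite{bly} take the triangle as an input, and Nahm \cite{nahm} proves a Heegaard Floer analogue. Like Bhat, we use the scheme of \cite{kmos,kmknot,sca}, which feeds intervals and pentagons of metrics into the detection lemma of \cite{os}. The cuts we use, and the two abelian instantons of energy $1/8$ that drive the argument, also come from \cite{bhat}. There are three simplifications.

The main one is the choice of $\psi$. Bhat works with $f^+-f^-$ for all $T$. Two of the consecutive composites are then homotopic to multiples of $1-T^{-1}$ rather than to zero. To control these errors he uses Lin's detection lemma \cite{lin}, a pair of approximate projections, and an energy filtration, which in turn needs a new perturbation scheme \cite[\S3.9, \S4, Appendix A]{bhat}. For $\psi=f^+-Tf^-$ the errors are absent, and none of this is needed.

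Second, we use metrics that are invariant under a torus acting on the surgery region. An abelian instanton then determines a plane polygon, and its energy is twice the area. One calculation gives the minimal solutions, their weights and their boundary values for every cut. The three pentagons can therefore be treated together. The symmetry also shows in a few lines that these solutions are unobstructed.

Third, our cobordisms have no cone points, and all signs are fixed by a single choice, with no almost complex structures. That Bhat's orbifold maps can be rewritten as ordinary cobordism maps is noted in \cite[\S2.3]{bly}.

We quote the foundations of singular instanton homology and the standard compactness and gluing theorems. No result of \cite{bhat} and no other exact triangle is used in the proof.

\subsection{Motivation}

Write $e^{2\pi ia}$ and $e^{2\pi ib}$ for the holonomies of a flat line bundle around the meridian and longitude of $K$. The $0$-filling, the $2$-filling and the traceless condition correspond to the lines
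\[
b\in\Z,\qquad 2a+b\in\Z,\qquad a=\tfrac14 .
\]
Their images in the pillowcase are the three curves of \cite[\S1.1]{bhat}. They bound the two triangles of Figure \ref{fig}:
\begin{equation}\label{eq:triangles}
\Delta_+=\operatorname{conv}\{(\tfrac14,0),(0,0),(\tfrac14,-\tfrac12)\},\qquad
\Delta_-=\operatorname{conv}\{(\tfrac14,0),(\tfrac12,0),(\tfrac14,\tfrac12)\}.
\end{equation}
The local system records the change of $b$ along the vertical side, so it gives $\Delta_\pm$ the weight $T^{\pm1/2}$. If $\Delta_-$ is counted with an extra factor $-T$, the two triangles cancel. This is why consecutive maps compose to zero. Moreover, on each of the three curves, the sides of $\Delta_+$ and $\Delta_-$ together cover the curve exactly once. This is why each pentagon yields the identity.

\begin{figure}[ht]
\begin{tikzpicture}[x=9cm,y=3.2cm]
\fill[blue!12] (0,0)--(.25,0)--(.25,-.5)--cycle;
\fill[blue!12] (.5,0)--(.25,0)--(.25,.5)--cycle;
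\draw[thick] (-.08,0)--(.6,0) node[right]{$b=0$};
\draw[thick,red] (.25,-.62)--(.25,.64) node[above]{$a=\frac14$};
\draw[thick,blue] (.29,-.58)--(-.07,.14) node[above]{$2a+b=0$};
\draw[thick,blue] (.21,.58)--(.57,-.14) node[below]{$2a+b=1$};
\node at (.175,-.14){$\Delta_+$};
\node at (.325,.14){$\Delta_-$};
\end{tikzpicture}
\caption{The two abelian instantons of least energy.}\label{fig}
\end{figure}

\subsection{Organisation}
Section \ref{sec:inst} lists the facts that we quote. Section \ref{sec:prelim} states the main theorem and builds the cobordisms and metrics. Section \ref{sec:moduli} computes the model solutions, and Section \ref{sec:proof} proves the theorem.

\section{Instanton Homology}\label{sec:inst}

We work in the setting of \cite[\S\S2--4]{kmknot}. Metrics have cone angle $\pi$ along the singular locus, gauge transformations have determinant one, and a bundle is specified by a cycle $\omega$ dual to $w_2$.

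\subsection{Complexes and Local Coefficients}\label{sec:local}
A triple $(Y,L,\omega)$ satisfying the non-integral condition \cite[Definition 3.1]{kmknot} has a finitely generated free Floer complex. Its generators are irreducible. We fix a lift $|\cdot|$ of the relative $\Z/2$ grading and put $J=(-1)^{|\cdot|}$.

Let $K\subset L$ be a framed, oriented component disjoint from $\omega$, with meridian $\mu$ and longitude $\lambda$. Near $K$ a singular connection is an $SU(2)$ connection, with an asymptotic eigenline $\ell$ whose holonomy around $\mu$ is $i$. Let $e^{2\pi ib}$ be the limiting holonomy of $\ell$ around $\lambda$. The local system of \cite[\S3.9]{yaft} has fibre $T^{b}\,\Z[T^{\pm1}]$. A path $A$ acts by $T^{\nu(A)}$, where $\nu(A)$ is the total increase of $b$, or equivalently the integral of $\frac{i}{2\pi}F_\ell$ over the singular surface. We define $\nu$ in the same way for any singular surface swept out by copies of $K$. It is additive under gluing and vanishes on flat connections. Other components of $L$ may carry variables of their own.

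\subsection{Orientations and Families of Metrics}
Let $\D_A$ be the linearised, gauge-fixed anti-self-duality (ASD) operator. An $I$-orientation of a cobordism orients $\det\D_A$, relative to the orientation lines of the limits of $A$, for every connection $A$. The limits need not be critical. These orientations are continuous in $A$ and compatible with attaching paths at either end, and $I$-orientations compose \cite[\S\S3.6--3.8]{kmknot}.

An oriented compact family $Q$ of metrics, possibly cut along hypersurfaces, defines a map $m_Q$ by counting isolated solutions. By \cite[\S3.9]{kmknot},
\begin{equation}\label{eq:boundary}
\partial m_Q-(-1)^{\dim Q}m_Q\partial=\sum_F m_F .
\end{equation}
Here $F$ runs over the oriented faces of codimension one, and $m_F$ counts the ends of the one-dimensional moduli spaces that lie over $F$. If $F=Q'\times Q''$ splits the cobordism along a non-integral 3-manifold, then $m_F=(-1)^{\dim Q'\dim Q''}m_{Q''}m_{Q'}$.

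\subsection{Index Formulae and Gluing}
Put $\kappa(A)=\frac1{8\pi^2}\int\operatorname{tr}(F_A\wedge F_A)$. On a closed pair $(X,\Sigma)$, with $\Sigma$ oriented and disjoint from $\omega$,
\begin{equation}\label{eq:closed}
\ind A=8\kappa-\tfrac32\bigl(\chi(X)+\sigma(X)\bigr)+\chi(\Sigma)+\tfrac12\Sigma\cdot\Sigma,\qquad
\kappa=k+\tfrac12l-\tfrac1{16}\Sigma\cdot\Sigma .
\end{equation}
Here $l\in\Z$, and $k\in-\frac14\omega\cdot\omega+\Z$ when $\omega$ is oriented; see \cite[Lemma 2.11]{kmknot} and \cite{kmsurf}.

We shall also cut along the following necks $V$, each with the trivial bundle. The table gives the space of flat connections $c$ and the numbers $h^j(c)=\dim H^j(V;\operatorname{ad}c)$.
\[
\begin{array}{c|c|c}
V&\text{flat connections}&(h^0,h^1)\\\hline
(S^3,\text{unknot})&\text{one point}&(1,0)\\
\RP^3&\text{two central points}&(3,0)\\
S^1\times S^2&\text{an interval with central ends}&(1,1)\text{ inside},\ (3,3)\text{ at the ends}\\
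(S^1\times S^2,S^1\times\{2\text{ points}\})&\text{a circle}&(1,1)
\end{array}
\]
In each case the Chern--Simons functional is Morse--Bott, and we do not perturb it.

Let $X=X^\circ\cup_VZ$ be a cobordism, where the \emph{outer piece} $X^\circ$ contains $\partial X$. Let $A$ and $B$ be connections on $X^\circ$ and $Z$ with a common flat limit $c$. If $\ind$ denotes the index on sections that decay along the neck, then
\begin{equation}\label{eq:glue}
\ind(A\cup B)=\ind A+\ind B+h^0(c)+h^1(c),\qquad
\det\D_{A\cup B}\cong\det\D_A\otimes\det\D_B .
\end{equation}
In the second formula $\D_B$ has the decaying weight and $\D_A$ the matching growing weight. This isomorphism is associative, and it preserves the complex orientations of complex-linear operators \cite[Chapters 3 and 5]{don}. We call a solution $B$ \emph{unobstructed} if there is no non-zero self-dual $L^2$ form $\eta$, with values in the adjoint bundle, such that $d_B\eta=0$.

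\begin{theorem}[Compactness and gluing]\label{thm:glue}
Consider a family of metrics on $X$ with a face $F$ that is cut along $V$.
\begin{enumerate}[label=(\roman*)]
\item A finite-energy solution on either piece converges exponentially to a flat connection on $V$.
\item A sequence of solutions of bounded energy has a subsequence converging to a broken ideal solution with matching limits. Energy and index are conserved if bubbles and trajectories on the necks are counted.
\item Let $(A,B)$ lie over the interior of $F$, with common limit $c$. Suppose that $A$ is irreducible and regular in its family, that $B$ is unobstructed, and that $B$ and all nearby solutions have the same stabiliser as $c$. If $(A,B)$ is a transverse isolated point of the fibre product over the flat connections on $V$, then it is the limit of exactly one end of the parametrised moduli space. That end has the fibre product orientation given by \eqref{eq:glue}.
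\end{enumerate}
\end{theorem}

See \cite{mmr} for (i) and (ii), and \cite[Chapter 4]{don} and \cite{ab} for (iii). As in \cite{kmknot}, the proofs are unchanged for orbifold metrics. This is the analysis that underlies \cite[\S7]{kmknot}, \cite[\S5]{sca}, \cite[\S6]{ds} and \cite[\S7]{bhat}.

\section{Preliminaries for the Proof}\label{sec:prelim}

Let $L\subset Y$ be a link with a framed component $K$, and let $\omega$ be disjoint from $K$. Put
\[
N_0=(Y_0(K),L\setminus K),\qquad N_1=(Y_2(K),L\setminus K),\qquad N_2=(Y,L).
\]
We assume that all three satisfy the non-integral condition, so that their Floer complexes are defined. Let $R'$ be the ring of integral Laurent polynomials in the variables attached to $L\setminus K$, and let $R=R'[T^{\pm1}]$. Let $C_2$ be the complex of $N_2$ with local coefficients. For $i=0,1$, let $C_i$ be that of $N_i$, tensored over $R'$ with $R$.

\begin{theorem}\label{thm:main}
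For the cobordism maps $f^\pm,f_1,f_2$ of Section \ref{sec:cob}, the triangle
\[
\begin{tikzcd}
C_0\arrow[rr,"\psi=f^+-Tf^-"]&&C_1\arrow[dl,"f_1"]\\
&C_2\arrow[ul,"f_2"]&
\end{tikzcd}
\]
is exact in the chain homotopy category of complexes of $R$-modules.
\end{theorem}

Exactness in the homotopy category survives any change of rings. To deduce Theorem \ref{thm:intro}, let $L$ be the union of $K$ and a Hopf link in a small ball, and let $\omega$ be an arc joining the components of the Hopf link. Then shift the framing by $n$ and set all variables equal to $1$.

\subsection{The Cobordisms and Chain Maps}\label{sec:cob}
Let $\TT$ be the boundary of a tubular neighbourhood $\nb(K)$, regarded as a group. Attach $\R\times[0,1]\times\TT$ to $\R\times(Y\setminus\nb(K))$ along $\R\times\{0\}\times\TT$. Divide $\R\times\{1\}$ into edges, labelled periodically by the slopes below, and over each edge collapse the circles of its slope. Adjacent slopes form a basis of $H_1(\TT)$. The result is therefore a smooth 4-manifold, the composite of the usual 2-handle cobordisms
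\[
\cdots\to Y_0(K)\to Y_1(K)\to Y_2(K)\to Y\to Y_0(K)\to\cdots.
\]
The torus $\TT$ acts on the part over the strip $\R\times[0,1]$. Over each edge lies a sphere:
\[
\begin{array}{c|cccc}
\text{slope}&\lambda&\lambda+\mu&\lambda+2\mu&\mu\\\hline
\text{sphere}&E_0&S&E_1&E_2=\Sigma\\
\text{self-intersection}&-1&-2&-1&-2
\end{array}
\]
We write $E_{i+3}$ for the translate of $E_i$, and use the same names for the edges. The singular locus consists of $\R\times(L\setminus K)$ and the translates of $\Sigma$.

The slice through the middle of $E_i$ is $N_i$, with $i$ read modulo $3$. Let $X_{ij}$ be the region between $N_i$ and $N_j$, and put $W_i=X_{i,i+1}$. Thus $W_1$ and $W_2$ are 2-handle cobordisms, singular along the cocore and the core respectively, as in \cite{bhat}. The cobordism $W_0$ has two 2-handles and contains $S$.

We use the bundle $\omega_+=\R\times\omega$. On a region that contains $S$ we also use $\omega_-=\omega_+\cup S$. Over the strip, a connection for $\omega_\pm$ is a singular $SU(2)$ connection on the complement of $S$, with holonomy $\pm1$ around $S$.

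Choose $I$-orientations for $(W_0,\omega_+)$, $W_1$ and $W_2$ arbitrarily. The one for $(W_0,\omega_-)$ is fixed in Lemma \ref{lem:signs}. Count each solution with the weight $T^{\nu}$, and define
\[
f^\pm=m_{(W_0,\omega_\pm)},\qquad f_0=\psi=f^+-Tf^-,\qquad f_1=T^{-1/2}m_{W_1},\qquad f_2=m_{W_2}.
\]
The factor $T^{-1/2}$ makes $f_1$ land in the local system, because $b\equiv\frac12$ at $E_1\cap\Sigma$. Adding $S$ to the bundle changes the index by a multiple of $4$, so $\psi$ is homogeneous.

We use the same conventions for families. If the cobordism contains $W_0$, then $m_Q$ means $m_Q^+-Tm_Q^-$. If it contains $W_1$, then $m_Q$ includes the factor $T^{-1/2}$.

\subsection{Cuts and the Closed Model}
For $j-i\in\{2,3\}$, let the \emph{inner piece} $Z_{ij}\subset\operatorname{int}X_{ij}$ be the preimage of a half-disc in the strip whose diameter runs from a point of the edge $E_i$ to a point of $E_j$. We take $Z_{i,i+2}$ and $Z_{i+1,i+3}$ to lie in the interior of $Z_{i,i+3}$. Up to translation there are six inner pieces, and all but $Z_{13}$ contain $S$.

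Let $P$ be the closed 4-manifold built in the same way over a quadrilateral with edges $E_0,S,E_1,\Sigma$. It is simply connected, and the disjoint $(-1)$-spheres $E_0,E_1$ form a basis of $H_2(P)$. In particular $P$ is negative definite. Comparing polygons shows that each inner piece is the complement in $P$ of a \emph{cap} $D$:
\[
\begin{array}{c|c|c}
Z&\partial Z&D\\\hline
Z_{02},\ Z_{24}&(S^3,\text{unknot})&\text{a ball around }\Sigma\cap E_0,\text{ respectively }E_1\cap\Sigma\\
Z_{13}&\RP^3&\nb(S)\\
Z_{03},\ Z_{14}&S^1\times S^2&S^1\times D^3\text{ around an orbit in }E_0,\text{ respectively }E_1\\
Z_{25}&(S^1\times S^2,S^1\times\{2\text{ points}\})&S^1\times D^3\text{ around an orbit in }\Sigma
\end{array}
\]
It also shows that replacing $Z_{i,i+3}\subset X_{i,i+3}$ by a copy of its cap gives the product $[0,1]\times N_i$.

\begin{lemma}\label{lem:index}
A connection $B$ on an inner piece, with flat limit $c$, has $\kappa(B)=\frac18+\frac n2$ for some $n\in\Z$, and $\ind B=4n-1-h^1(c)$. Hence, for $A$ on the outer piece with the same limit,
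\begin{equation}\label{eq:index}
\ind(A\cup B)=\ind A+(h^0(c)-1)+4n .
\end{equation}
\end{lemma}

\begin{proof}
The limit $c$ extends to a flat connection $\Theta_c$ on the cap. When $D=\nb(S)$, it does so for exactly one of the bundles $\omega_\pm$. We have $\ind\Theta_c=-h^0(c)$. For $\nb(S)$ this holds because $b_1=b^+=0$, and for the other caps it follows by applying \eqref{eq:closed} and \eqref{eq:glue} to the double. On $(P,\Sigma)$, formula \eqref{eq:closed} gives $\kappa\in\frac18+\frac12\Z$ and $\ind(B\cup\Theta_c)=8\kappa-2$. Now apply \eqref{eq:glue}.
\end{proof}

\subsection{Families of Metrics}
We use the families of \cite[\S7]{kmknot} and \cite[\S5]{sca}. On $X_{i,i+2}$, let $Q_{i,i+2}$ be an interval of metrics running from one cut along $\partial Z_{i,i+2}$ to one cut along $N_{i+1}$. In $X_{i,i+3}$, two of the hypersurfaces
\[
N_{i+1},\quad N_{i+2},\quad \partial Z_{i,i+2},\quad \partial Z_{i,i+3},\quad \partial Z_{i+1,i+3}
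\]
are disjoint exactly when they are cyclically adjacent in this list. Stretching them gives a pentagon $Q_{i,i+3}$, with one side for each hypersurface.

Write $Q(Z)$ for the face that is cut along $\partial Z$. On $Q(Z_{j,j+2})$ the inner metric is fixed. On $Q(Z_{i,i+3})$ the outer metric is fixed, and the inner metric runs through an interval. We take every metric to be $\TT$-invariant over the strip. Such metrics form a convex set, so the families can be chosen inductively, each extending the choices already made on its faces.

\section{A Moduli Space Computation}\label{sec:moduli}

In this section the equations are unperturbed. Let $Z$ be one of the five inner pieces that contain $S$, with an invariant cylindrical-end metric. Write an abelian connection $B$ on $Z$ as $\ell\oplus\ell^{-1}$, where $\ell$ has holonomy $i$ around $\Sigma$. (On $Z_{25}$ the two singular discs select the same summand, because the limit of $B$ is flat.) Then $\D_B$ is the sum of a \emph{real part}, the operator $d^*\oplus d^+$, and a \emph{complex part} coupled to $\ell^2$.

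\begin{proposition}\label{prop:model}
For each bundle $\omega_\pm$ there is exactly one abelian ASD connection $B_\pm$ on $Z$ of energy $\frac18$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\nu(B_\pm)=\pm\frac12$.
\item The line bundle $\ell$ is flat on each torus orbit, and its holonomies $(a,b)$ lie in $\Delta_\pm$.
\item If the limit of $B_\pm$ is not central, then $B_\pm$ is unobstructed and the complex part of $\D_{B_\pm}$ is invertible.
\end{enumerate}
\end{proposition}

On the closed manifold $P$, these two solutions are those of \cite[Lemma 6.2]{bhat}. Metrics with torus symmetry were used for surgery polygons in \cite{cdx}. The map $u$ below is the moment map of a closed 2-form, as in \cite{kt}, and the lift of the circle action in the last step is Kostant's \cite{kos}.

\begin{proof}
Let $\Omega$ be the orbit space of $Z$, with one point $\infty$ added for the end. We identify it with the quadrilateral of $P$.

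\emph{The polygon.} Let $B$ be an abelian ASD connection of finite energy, and put $\varphi=\frac i{2\pi}F_\ell$. By \cite[Proposition 4.9]{aps}, the $L^2$ harmonic 2-forms on $Z$ map isomorphically to the image of $H^2_c(Z;\R)$ in $H^2(Z;\R)$. This image is $H^2(P;\R)$. In particular $\varphi$ is $\TT$-invariant. Its value on the two generating vector fields is then constant, and it is zero over the edges. So $\ell$ is flat on each orbit. Its holonomies lift to a continuous map $u=(a,b):\Omega\to\R^2$, smooth in the interior. In angular coordinates of period one, $\varphi$ is the sum of $da\wedge d\theta_\mu+db\wedge d\theta_\lambda$ and a form pulled back from $\Omega$. Hence
\begin{equation}\label{eq:jac}
|\varphi|^2\,d\mathrm{vol}=-\varphi\wedge\varphi=2\,da\wedge db\wedge d\theta_\mu\wedge d\theta_\lambda .
\end{equation}

Put $\delta=0$ for $\omega_+$ and $\delta=\frac12$ for $\omega_-$. On the edges $E_0,S,E_1,\Sigma$ respectively, we have
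\begin{equation}\label{eq:edges}
b\in\Z,\qquad a+b\in\delta+\Z,\qquad 2a+b\in\Z,\qquad a\in\tfrac14+\Z .
\end{equation}
Normalise the lift so that $u(\Sigma\cap E_0)=(\frac14,0)$. Then the four corners map, in order, to
\[
(\tfrac14,0),\qquad(a_1,0),\qquad(a_2,a_1-a_2),\qquad(\tfrac14,a_1+a_2-\tfrac12),
\]
for some $a_1,a_2\in\delta+\Z$. By \eqref{eq:jac} and Stokes' theorem, the energy $\kappa=\int|\varphi|^2$ is twice the area of this polygon:
\[
\kappa=(a_1-\tfrac14)^2+(a_2-\tfrac14)^2 .
\]
Extend $\ell$ flatly over the cap. Then $a_1-\frac14$ and $a_2-\frac14$ are, up to sign, the periods of $\varphi$ on the basis $E_0,E_1$. Since $Z$ is simply connected and $P$ is negative definite, Hodge theory gives exactly one abelian ASD connection for each pair $(a_1,a_2)$. Its energy is $\frac18$ exactly when $a_1=a_2=\delta$, and the polygon is then $\Delta_\pm$. Along $\Sigma$, from $E_1$ to $E_0$, the function $b$ goes from $\mp\frac12$ to $0$. This proves existence, uniqueness and (i).

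\emph{The image of $u$.} By \eqref{eq:jac}, the Jacobian of $u$ does not change sign, and it vanishes only where $du=0$. The loop $u|_{\partial\Omega}$ lies in four lines. It has winding number zero about every point that lies neither in $\Delta_\pm$ nor on those lines. So such a point is not attained if it is a regular value. By Sard's theorem, the Jacobian vanishes on the open set $O=u^{-1}(\R^2\setminus\Delta_\pm)$, and so $u$ is locally constant there. A fibre of $u$ that met $O$ would be open and closed, but $u$ is not constant. Hence $O$ is empty, which is (ii).

\emph{The obstruction space.} The real part contributes nothing, since $b^+(P)=0$. Let $\eta$ be a self-dual $L^2$ form with values in $\ell^2$ such that $d_B\eta=0$. Let $\xi$ generate the circle $\mu$, and consider the operator
\[
\mathcal K=d_B\iota_\xi+\iota_\xi d_B+4\pi ia
\]
on $\ell^2$-valued forms. It commutes with $d_B$, because $\iota_\xi\varphi=-da$, and it commutes with the Hodge star. It generates a circle action, because the holonomy of $\ell^2$ around an orbit of $\xi$ is $e^{4\pi ia}$. After taking Fourier components, we may assume that $\mathcal K\eta=2\pi im\eta$ with $m\in\Z$. Then $d_B\iota_\xi\eta=2\pi i(m-2a)\eta$. As $\xi$ is bounded and $\eta$ is in $L^2$, Stokes' theorem gives
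\[
0=\int_Zd(\iota_\xi\eta\wedge\bar\eta)=2\pi i\int_Z(m-2a)\,|\eta|^2\,d\mathrm{vol}.
\]
By (ii) we have $0\le2a\le1$, so $m-2a$ does not change sign. It is non-zero near $\Sigma$, where $2a$ is close to $\frac12$. Thus $\eta$ vanishes on an open set, and so everywhere by unique continuation.

Finally, suppose that the limit $c$ is not central. Then $\ell^2$ is acyclic on $\partial Z$, so the complex part is surjective by what we have just shown. The real part has index $-1-h^1(c)$, because $b_1(Z)=b^+(Z)=0$. By Lemma \ref{lem:index} the complex part has index zero. This proves (iii).
\end{proof}

Now let $Z=Z_{i,i+3}$, and let $\fR_i$ be the space of flat connections on $\partial Z$. For $i=0,1$ it is the interval $0\le a\le\frac12$. For $i=2$ it is the circle $b\in\R/\Z$. The sides of $\Delta_+$ and $\Delta_-$ that correspond to $E_i$ embed in $\fR_i$ as its two halves. We call the images of their endpoints the \emph{vertices} of $\fR_i$.

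\begin{lemma}\label{lem:corner}
At an endpoint of $Q(Z)$, a broken solution on $Z$ of total energy $\frac18$ is flat outside the smaller inner piece, and its limit in $\fR_i$ is a vertex. For $\omega_\pm$, the two endpoints of $Q(Z)$ give the two endpoints of the side of $\Delta_\pm$.
\end{lemma}

\begin{proof}
The smaller piece $Z'$ takes at least $\frac18$ of the energy, by Lemma \ref{lem:index}. So the solution is flat on $Z\setminus Z'$, and its holonomies $(a,b)$ are constant there. The region $Z\setminus Z'$ contains exactly one of $\Sigma\cap E_0$, $E_1\cap\Sigma$ and $S$. By \eqref{eq:edges}, the holonomy is respectively $(\frac14,0)$, $(\frac14,\mp\frac12)$ or $(\delta,0)$. The two choices of $Z'$ give the two of these that are adjacent to $E_i$.
\end{proof}

Let $r_\pm(q)\in\fR_i$ be the limit of $B_\pm$ for the metric $q\in Q(Z)$. It is smooth in the interior of $Q(Z)$. Write $\deg_c$ for the signed number of preimages of $c$.

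\begin{corollary}\label{cor:degree}
There is a sign $\epsilon_i$ such that $\deg_cr_+-\deg_cr_-=\epsilon_i$ for every common regular value $c$ that is not a vertex.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:model}(ii), the path $r_\pm$ stays in the half of $\fR_i$ given by $\Delta_\pm$. By compactness and Lemma \ref{lem:corner}, it runs from one end of that half to the other. For a suitable orientation of $Q(Z)$, both paths start at $a=\frac14$ when $i=0,1$, and at $b=0$ when $i=2$. So they cover the two halves in opposite directions.
\end{proof}

\section{Proof of the Triangle}\label{sec:proof}

\subsection{The Triangle Detection Lemma}
We need only a special case of \cite[Lemma 4.2]{os}; see also \cite[Lemma 7.1]{kmknot}.

\begin{lemma}\label{lem:detect}
For $i\in\Z/3$, let $C_i$ be $\Z/2$-graded complexes of free $R$-modules, and let $f_i:C_i\to C_{i+1}$ be homogeneous chain maps. Suppose that there are homogeneous maps $H_i$ and $G_i$ with
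\begin{align}
\partial H_i+H_i\partial&=f_{i+1}f_i,\label{eq:H}\\
f_{i+2}H_i-H_{i+1}f_i&=\pm J+\partial G_i-G_i\partial.\label{eq:G}
\end{align}
Then $(f_0,f_1,f_2)$ is an exact triangle in the chain homotopy category.
\end{lemma}

\begin{proof}
Let $y\in C_i$ be a homogeneous cycle with $f_iy=\partial z$. Then $x=f_{i+1}z-H_iy$ is a cycle, and $f_{i+2}x$ is homologous to $\pm y$. Together with \eqref{eq:H}, this shows that the sequence of homology groups is exact.

Give $\Cone(f_0)=C_0\oplus C_1$ the differential $(x,y)\mapsto(-\partial x,f_0x+\partial y)$. The chain map $\rho(x,y)=H_0x+f_1y$ restricts to $f_1$ on $C_1$. The maps $H_1$ and $G_0$ give a homotopy from $f_2\rho$ to $(x,y)\mapsto\pm Jx$. The latter is the projection of the cone, followed by the isomorphism $\pm J:(C_0,-\partial)\to(C_0,\partial)$. By the five lemma, $\rho$ is a quasi-isomorphism.

The cone of $\rho$ is thus a periodic acyclic complex of free modules. Its cycles are syzygies of arbitrarily high order. They are projective, since $R$ has finite global dimension. So this cone is contractible, and $\rho$ is a homotopy equivalence.
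\end{proof}

\subsection{Perturbations and Ends}
We use only the holonomy perturbations of \cite{kmknot}, supported on ends and in collars of the cuts. These avoid $S$, so we can use the same ones for $\omega_+$ and $\omega_-$.

We do not perturb on $Z_{13}$. On the other inner pieces we use cylinder functions supported away from the commuting tuples of holonomies. They change neither the abelian solutions nor their linearisations. They suffice to make the irreducible solutions regular. Indeed, $Z\setminus\Sigma$ is simply connected, so by unique continuation an irreducible solution is irreducible on some slice of the collar.

We choose these perturbations first on $Z_{02}$ and $Z_{24}$. We then extend them over the intervals $Q(Z_{i,i+3})$, adding no new term at the endpoints. We take them so small that every solution has $\kappa>-\frac38$. Then $n\ge0$ in Lemma \ref{lem:index}, and the proof of Lemma \ref{lem:corner} still applies. By Lemma \ref{lem:index}, there are no irreducible solutions of energy $\frac18$ on $Z_{02}$ or $Z_{24}$. Over $Q(Z_{i,i+3})$ they form a space of dimension $-2+1+1=0$, so their limits form a countable subset of $\fR_i$.

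Next we choose the remaining perturbations, face by face, so that all moduli spaces with an end $N_j$ are regular. Let $\mathcal A_i$ be the set of solutions on $X_{i,i+3}\setminus Z_{i,i+3}$ with index $-1$ and non-central limit. It has dimension zero. It is finite, since a sequence whose limits tend to a central connection would produce a solution of index at most $-3$. The universal moduli space is regular for each fixed limit, so the limit map is a submersion on it. We can therefore make the limits of the elements of $\mathcal A_i$ avoid any given set of measure zero. We make them avoid the vertices, the critical values of $r_\pm$, and the countable set above.

\begin{lemma}\label{lem:ends}
The zero-dimensional moduli spaces over $Q_{ij}$ are finite. The one-dimensional ones have no ends over $Q(Z_{13})$. Over any other face $Q(Z)$, their ends correspond bijectively to the pairs $(A,B_\pm)$ over the interior of $Q(Z)$ in which $A$ is an outer solution of index $-\dim Q(Z)$ with the same limit as $B_\pm$.
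\end{lemma}

\begin{proof}
Take a sequence in a moduli space of dimension at most one, whose metrics converge to a point of $Q(Z)$. If two inner cuts occur at that point, let $Z$ be the larger piece. Put $k=\dim Q(Z)$. The solutions in the sequence have index at most $-k$, with equality only in the one-dimensional case.

Let $A$ be the outer part of the limit, and let $c$ be its limit on $\partial Z$. The rest, including bubbles and trajectories on the neck, has energy $\frac18+\frac n2$ with $n\ge0$. The outer problem is regular and has at most $k$ parameters: the metric when $Z=Z_{j,j+2}$, and $c$ when $Z=Z_{i,i+3}$. Hence $\ind A\ge-k$, with equality only if $A$ is unbroken and has no bubbles. Now \eqref{eq:index} forces
\[
\ind A=-k,\qquad h^0(c)=1,\qquad n=0,
\]
and the moduli space is one-dimensional. This excludes $Z_{13}$, for which $h^0(c)=3$.

Since $n=0$, there are no inner bubbles and no trajectories on the neck. If $Z=Z_{i,i+3}$, then $A\in\mathcal A_i$, so $c$ is not a vertex. By Lemma \ref{lem:corner} the limiting metric is then interior to $Q(Z)$. In every case our choices exclude an irreducible inner solution, so the inner solution is $B_\pm$.

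Conversely, each such pair satisfies the hypotheses of Theorem \ref{thm:glue}(iii). This follows from Proposition \ref{prop:model}(iii) and, when $Z=Z_{i,i+3}$, from the fact that $c$ is a regular value of $r_\pm$.
\end{proof}

\subsection{The Sign of $f^-$}
Let $B$ be an abelian connection with non-central limit on an inner piece or a cap. On a cap we select the summand $\ell$ by the condition $0<a<\frac12$, which also holds for the limit of $B_\pm$. Orient the determinant of the real part of $\D_B$ once for each manifold, and give the complex part its complex orientation. By \eqref{eq:glue}, an $I$-orientation of the glued cobordism now orients $\det\D_A$, for every outer connection $A$ with the same limit as $B$.

Write $o_\pm$ for the orientation obtained from $B_\pm$ and the composite $I$-orientation for $\omega_\pm$. When $Z=Z_{i,i+3}$, write $o$ for the orientation obtained from $\Theta_c$ and the product cobordism $[0,1]\times N_i$. Let $\beta$ denote the outgoing limit of $A$.

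\begin{lemma}\label{lem:signs}
One of the two $I$-orientations of $(W_0,\omega_-)$ has both of the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every cut along $\partial Z_{02}$ or $\partial Z_{24}$, we have $o_+=o_-$.
\item For the cut along $\partial Z_{i,i+3}$, we have $o_\pm=\sigma_i(-1)^{|\beta|}o$, with the same constant $\sigma_i$ for both bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with either choice, and consider one of the five pieces $Z=Z_{ij}\subset X_{ij}$ that contain $S$. Each component of the singular locus of $X_{ij}\setminus Z$ reaches $N_i$ or $N_j$, so instantons and monopoles can be pushed out to those ends. Any two outer connections are therefore related by deformation and by attaching paths at the ends. The induced orientations are continuous under deformation. They are compatible with attaching paths, except for a Koszul sign $(-1)^{e\ind B}$ when a path of index $e$ is attached at the outgoing end.

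For $Z_{02}$ and $Z_{24}$ we have $\ind B_+=\ind B_-$. So $o_+/o_-$ is a constant, which we call $s(Z)$.

For $Z_{i,i+3}$, fix the bundle. The connections $B_\pm(q)$ with non-central limit lie in one connected family of abelian connections with non-central limits. To see this, take convex combinations, whose limits stay on the side of $\Delta_\pm$. Since $\ind B_\pm=-2$ and $\ind\Theta_c=-1$, we get $o_\pm=\sigma_\pm(-1)^{|\beta|}o$ for two constants $\sigma_\pm$. Put $s(Z)=\sigma_+\sigma_-$. Again $s(Z)=o_+/o_-$ wherever both orientations are defined.

Now let $Z'\subset Z$ be two of the five pieces, with cobordisms $X'\subset X$. Then $X\setminus Z'$ is the composite of $X'\setminus Z'$ with $W_1$ or $W_2$, whose $I$-orientation does not depend on the bundle. So $o_+/o_-=s(Z')$ on $X\setminus Z'$ as well. At the endpoint of $Q(Z)$ that is cut along $\partial Z'$, Lemma \ref{lem:corner} gives $B_\pm=\Phi\cup B'_\pm$, with the same flat connection $\Phi$ for both bundles. The isomorphism
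\[
\det\D_{B_\pm}\cong\det\D_\Phi\otimes\det\D_{B'_\pm}
\]
preserves complex orientations, and its real part does not depend on the bundle. By associativity of gluing, the ratio $o_+/o_-$ is the same for $A$ on $X\setminus Z$ as for $A\cup\Phi$ on $X\setminus Z'$. That is, $s(Z)=s(Z')$.

The inclusions
\[
Z_{03}\supset Z_{02}\cong Z_{35}\subset Z_{25}\supset Z_{24}\subset Z_{14}
\]
now show that all five signs agree. Reversing the $I$-orientation of $(W_0,\omega_-)$ reverses them all, so we can make them equal to $+1$.
\end{proof}

We fix this $I$-orientation. For $B_\pm$ the complex part is invertible, and the real part does not depend on the bundle or on the connection. Theorem \ref{thm:glue}(iii) therefore gives the following rule, up to a sign that depends only on the face:
\begin{equation}\label{eq:rule}
\operatorname{sign}(A,B_\pm)=
\begin{cases}
\operatorname{sign}(A;o_\pm)&\text{if }Z=Z_{02}\text{ or }Z_{24},\\
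\operatorname{sign}(A;o_\pm)\cdot\operatorname{sign}r_\pm'(q)&\text{if }Z=Z_{i,i+3}.
\end{cases}
\end{equation}

\subsection{The Maps $H_i$}
By Proposition \ref{prop:model}(i), the inner solutions $B_+$ and $B_-$ contribute to $m^+-Tm^-$ the factors
\begin{equation}\label{eq:weights}
T^{\nu(B_+)}=T^{1/2}\qquad\text{and}\qquad -T\cdot T^{\nu(B_-)}=-T^{1/2}.
\end{equation}
The other variables are carried by the outer piece.

Over $Q(Z_{02})$ or $Q(Z_{24})$, each outer solution in Lemma \ref{lem:ends} is glued once to $B_+$ and once to $B_-$. The two ends have the same sign, by \eqref{eq:rule} and Lemma \ref{lem:signs}(i). So they cancel by \eqref{eq:weights}. Over $Q(Z_{13})$ there are no ends. Thus, in the intervals and in the pentagons,
\begin{equation}\label{eq:vanish}
m_{Q(Z_{j,j+2})}=0\qquad\text{for every }j.
\end{equation}
Put $H_i=m_{Q_{i,i+2}}$. Then \eqref{eq:boundary} and \eqref{eq:vanish} give \eqref{eq:H}.

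\subsection{The Maps $G_i$}
Apply \eqref{eq:boundary} to the pentagon $Q=Q_{i,i+3}$, and put $Z=Z_{i,i+3}$. Two sides contribute zero by \eqref{eq:vanish}. The sides cut along $N_{i+2}$ and $N_{i+1}$ are copies of $Q_{i,i+2}$ and $Q_{i+1,i+3}$. Both point towards their common corner, so they occur in $\partial Q$ with opposite signs. For a suitable orientation of $Q$ we get
\begin{equation}\label{eq:pentagon}
\partial m_Q-m_Q\partial=f_{i+2}H_i-H_{i+1}f_i+m_{Q(Z)}.
\end{equation}

Let $\Pi:C_i\to C_i$ count the elements of $\mathcal A_i$, with their local coefficient weights and with the signs given by $o$. Take $A\in\mathcal A_i$, with limit $c\in\fR_i$ and outgoing limit $\beta$. The factor $T^{1/2}$ in \eqref{eq:weights} cancels the factor $T^{-1/2}$ attached to $W_1$. By Lemma \ref{lem:ends}, rule \eqref{eq:rule} and Lemma \ref{lem:signs}(ii), the contribution of $A$ to $m_{Q(Z)}$ is its contribution to $\Pi$ multiplied by
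\[
\pm(-1)^{|\beta|}\,(\deg_cr_+-\deg_cr_-),
\]
where the leading sign does not depend on $A$. Corollary \ref{cor:degree} now gives $m_{Q(Z)}=\pm J\Pi$.

It remains to identify $\Pi$, which we do as in \cite[\S5]{sca}. Write $[0,1]\times N_i=(X_{i,i+3}\setminus Z)\cup D$. Join the product metric and perturbation, whose map is the identity, to data that are cut along $\partial D$, agree with our choices on the outer piece, and are unperturbed on $D$. A limit over the cut end, with outer part $A$ and inner energy $\kappa\in\frac12\Z_{\ge0}$, has index
\[
\ind A+h^1(c)+8\kappa .
\]
Since $\ind A\ge-1$, this is non-negative. It is zero only if $A\in\mathcal A_i$ and the inner part is the flat connection $\Theta_c$.

For non-central $c$, the flat bundle $\ell^2$ is acyclic on $D$ and on $\partial D$, and $H^2(D;\R)=0$. So $\Theta_c$ is unobstructed, with invertible complex part. The limit map $\Theta_c\mapsto c$ is the identity. By Theorem \ref{thm:glue}(iii), each element of $\mathcal A_i$ gives exactly one end, with the sign given by $o$ up to an overall sign. Hence $\pm\Pi=\mathrm{Id}+\partial h+h\partial$ for some map $h$.

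Since $J(\partial h+h\partial)=(Jh)\partial-\partial(Jh)$, equation \eqref{eq:pentagon} becomes \eqref{eq:G} with $G_i=m_Q\pm Jh$. Lemma \ref{lem:detect} completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
Bhat's orbifold cobordism is $W_0$ with $S$ collapsed to a point. To compare the maps, stretch $W_0$ along $\partial\nb(S)=\RP^3$. A broken solution has index $\ind A+8\kappa$, where $\kappa\in\frac12\Z_{\ge0}$ is the energy on $\nb(S)$ and the neck. So only the flat connection on $\nb(S)$ contributes. It is unobstructed, and for $\omega_\pm$ its limit sends $\mu$ to $\pm1$. By Theorem \ref{thm:glue}, the map $f^\pm$ is therefore homotopic, up to sign, to the map $f_0^\pm$ of \cite[\S7.2]{bhat}. Lemma \ref{lem:signs}(i) normalises the relative sign by the property that \cite[Proposition 6.1]{bhat} establishes for complex orientations. Thus at $T=1$ our $\psi$ is Bhat's, up to homotopy and an overall sign.
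\end{remark}

\end{document}
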